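# THE GAUSSIAN FLUCTUATIONS OF THE NUMBER OF GENETIC ANCESTORS

Claude

*Autonomous unpublished manuscript*

Traced into the remote past, the material of a recombining chromosome of scaled length $R$ is scattered among a random number $M_R$ of ancestors. This number counts the blocks of a fragmentation–coalescence process. It has the quadratic death rate of the logistic branching process, but its birth rate depends on the geometry of all the blocks. We prove that $M_R$ is asymptotically Gaussian with variance $R/(3\log R)$, and we identify its mean, in terms of a single constant, up to an error that tends to zero. We also obtain the joint fluctuations in position and time: they form a white noise along the chromosome, and two observations made $R^{-\alpha}$ time units apart have limiting correlation $\alpha^3$. The proof linearizes a stochastic Riccati equation satisfied by the block counts of all subintervals.

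## 1. Introduction.

1.1. *Presentation of the partitioning process.* We work with the standard neutral model of ancestry, the coalescent with recombination [6, 7]. When a single chromosome is sampled, it is known as the partitioning process [4, 10].

The chromosome is the interval $[0,R)$. Two loci lie in the same block of the partition $\Pi_t$ when they are carried by the same ancestor $t$ time units in the past. There are finitely many blocks, and each is a finite union of intervals. The connected components of a block are its *segments*. The transitions are as follows.

1. Each pair of blocks merges at rate 1.
2. Each block $b$ is cut into $b\cap(-\infty,x)$ and $b\cap[x,\infty)$ at rate $dx$, for $\inf b<x<\sup b$.

This process has a unique invariant law [10]. We denote by $M_R$ the number of blocks under that law, that is, the number of genetic ancestors of the chromosome. Our aim is to describe the distribution of $M_R$ for large $R$.

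1.2. *Counting genetic ancestors.* The problem goes back to Wiuf and Hein [12]. The mean number of segments is easy to compute, but one ancestor may carry many distant segments, and they had to study $M_R$ by simulation. Their results pointed to a mean of order $R/\log R$.

Derrida and Jung-Muller [3] stressed that correlations between a few loci are computable while global quantities such as $M_R$ are not. They estimated the mean by series expansions, simulations and mean-field theory. Baird, Barton and Etheridge [2] followed the material of one ancestor forward in time, in a branching approximation. The closest rigorous work is that of Lambert, Miró Pina and Schertzer [10], who proved that the length of the block containing $0$, divided by $\log R$, is asymptotically exponential, and described the geometry of this block.

To our knowledge, neither the order of the variance of $M_R$ nor a limit law for its fluctuations has been obtained. First-order asymptotics say little about this question. The fluctuations turn out to be smaller than $\sqrt R$, so even a full expansion of the mean in powers of $1/\log R$ would not suffice to center them.

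A related analysis is Lambert's treatment of the logistic branching process [9]. There, the block count of a fragmentation–coalescence process is read as a population with quadratic death rate, and is analyzed through a Riccati equation and an associated linear equation. Section 2.3 describes the resemblance.

1.3. *Statement of results.* Let $W$ be the inverse function of $w\mapsto we^w$ on $[0,\infty)$. We show that there is a constant $\kappa>e^{-1/2}$ such that, as $R\to\infty$,

$$\mathbb E(M_R)=\frac{R}{W(\kappa R)}+O\Big(\frac1{\log R}\Big),\qquad \operatorname{Var}(M_R)\sim\frac{R}{3\log R},$$

and

$$\sqrt{\frac{3\log R}{R}}\Big(M_R-\frac R{W(\kappa R)}\Big)\ \Longrightarrow\ \mathcal N(0,1)$$

(Corollary 3.4). The central limit theorem is the one-dimensional case of Theorem 3.3, which treats several regions of the chromosome observed at several times. The counts in the regions $RB$ and $RB'$, observed $R^{-\alpha}$ time units apart ($0\le\alpha\le1$), have covariance

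$$\big(\alpha^3|B\cap B'|+o(1)\big)\frac R{3\log R}.$$

The process therefore loses its memory gradually, over all the time scales between $1/R$ and $1$.

We do not have a closed form for $\kappa$, and the joint convergence is proved only for finite-dimensional distributions.

Section 2 states a concentration estimate and deduces the behavior of the mean. Section 3 contains the linearization and the limit theorem. The estimates used in these two sections are proved in Section 4.

## 2. The mean number of ancestors.

2.1. *Notation and a key estimate.* Intervals are bounded and of the form $[u,v)$. The transitions above make sense on any finite union of intervals. Two facts follow directly from the rates.

* The restriction of the process to a smaller union of intervals is the partitioning process on that set.
* The pairs $(x,t)$ such that the block *containing* $x$ is cut at $x$ at time $t$ form a Poisson process of intensity $dx\,dt$. No other transition creates a segment.

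Unless an initial state is specified, $(\Pi_t,t\in\mathbb R)$ is stationary. The law of its restriction to an interval depends, up to translation, only on the length of the interval. We write $\mathcal G$ for the generator, $P_t$ for the semigroup and $\|\cdot\|_p$ for the $L^p$ norm. Constants $C$ may depend on exponents such as $p$ and $\varepsilon$, but never on $R$ or on a time variable.

Let $M_A$ be the number of blocks meeting a set $A$. For an interval $I$, set

$$m(|I|)=\mathbb E(M_I),\qquad V(|I|)=\operatorname{Var}(M_I),\qquad X_I=M_I-m(|I|).$$

Let $Z_I$ be the number of segments of the restriction to $I$. The *weight* $\omega_I(b)$ of a block is $|b\cap I|$ plus the number of segments of $b\cap I$, and $\Omega_I=\max_b\omega_I(b)$.

LEMMA 2.1. *We have $\mathbb E(Z_I)=1+|I|$. With $\ell=2+|I|$, for all $p\ge1$ and $\varepsilon>0$,*
$$\|Z_I\|_p\le C\ell,\qquad \|\Omega_I\|_p\le C\ell^{\varepsilon}.$$

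On $I$, the total jump rate is at most $Z_I^2+|I|Z_I$, and $Z_I$ grows no faster than a Poisson process. Dynkin's formula and the identity $\mathbb E(\mathcal G\phi)=0$ therefore hold for all functions $\phi$ bounded by a polynomial in $Z_I$.

The function $m$ is nondecreasing and subadditive. By Lemma 2.1 it is also 1-Lipschitz, with $m(0+)=1$. In particular,

$$1\le m(r)\le1+r,\qquad m(ur)\le(1+u)\,m(r). \tag{1}$$

For $x\in I$, let $I_x^-$ and $I_x^+$ be the parts of $I$ to the left and to the right of $x$. For a function $g$ of intervals, define

$$\mathcal Ag(I)=\int_I\big(g(I_x^-)+g(I_x^+)-g(I)\big)\,dx .$$

The number of blocks meeting both $I_x^-$ and $I_x^+$ is $M_{I_x^-}+M_{I_x^+}-M_I$. Hence $M_I$ increases by one at rate $S_I:=\mathcal AM(I)$, and decreases by one at rate $\binom{M_I}2$:

$$\mathcal GM_I=\mathcal AM(I)-\tfrac12M_I(M_I-1),\qquad\text{so that}\qquad \mathbb E(S_I)=\mathbb E\binom{M_I}2. \tag{2}$$

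The following estimate is the basis of all our results.

PROPOSITION 2.2. *With $\ell=2+|I|$, for all $p\ge1$ and $\varepsilon>0$,*
$$\|X_I\|_p\le C\ell^{1/2+\varepsilon}.$$

2.2. *Results.* The second identity in (2) reads

$$m(r)^2-m(r)+V(r)+2r\,m(r)=4\int_0^rm(x)\,dx. \tag{3}$$

Dropping $V$ from (3) is a mean-field approximation, an approach due to [3], and we claim no novelty for this relation. Proposition 2.2 shows that, for large $r$, the neglected term essentially changes only one constant of integration.

THEOREM 2.3. *There is $\kappa\in(e^{-1/2},\infty)$ such that, for every $\varepsilon>0$,*
$$m(r)=\frac r{W(\kappa r)}+O(r^\varepsilon)\qquad\text{as }r\to\infty.$$
*In particular, $m(r)\sim r/\log r$.*

PROOF. Let $\mu(r)$ be the largest root of $\mu^2-\mu+2r\mu=4\int_0^rm$. It is continuously differentiable, with $\mu(0+)=1$. By (3),

$$\delta:=\mu-m=\frac V{\mu+m-1+2r}\in\Big(0,\frac{V}{1+2r}\Big].$$

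Differentiating the definition of $\mu$ gives $(\mu+r-\frac12)\mu'=\mu-2\delta$. The function $c(r)=(r-\frac12)/\mu-\log\mu$ therefore satisfies

$$c(0+)=-\tfrac12,\qquad c'=2\delta/\mu^2 .$$

Since $|I|\le M_I\Omega_I$, Jensen's inequality and Lemma 2.1 give $\mu(r)\ge m(r)\ge r^{1-\varepsilon}/C$ for $r\ge1$. Proposition 2.2 gives $\delta(r)\le Cr^\varepsilon$. Thus $c$ increases to a finite limit, which we call $\log\kappa$, and

$$\mu(r)\log(\kappa\mu(r))=r-\frac12+\mu(r)\int_r^\infty\frac{2\delta(x)}{\mu(x)^2}\,dx. \tag{4}$$

The right-hand side is $r+O(r^{3\varepsilon})$. The solution of $x\log(\kappa x)=r$ is $r/W(\kappa r)$, and the derivative of $x\log(\kappa x)$ is at least 1 for $x\ge1/\kappa$. The result follows. $\square$

2.3. *The link with the logistic branching process.* The count $M_I$ has the death rate of the logistic branching process of [9], with competition rate $1/2$. It is not Markovian, but (2) shows that its birth rate is a *linear* function of the counts of subintervals. The family $(M_I)_I$ thus solves a Riccati equation driven by a martingale. The Riccati equation of [9] governs a Laplace transform, whereas ours governs the counts themselves. In both cases the analysis passes through a linear equation.

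The descent from infinity also has a counterpart here, which we describe only as a guide. By (3), the density $f=m(r)/r$ approximately solves $df/d\log r=-f^2$. As the scale $r$ grows, ancestors merge like the lineages of a Kingman coalescent, with $\log r$ as time. For that coalescent at small times, the variance of the number of lineages is one third of its mean (Griffiths [5]; see [11] for a martingale approach by linearization). The same factor appears below.

## 3. The fluctuations.

3.1. *Preliminaries.* For two intervals $I,J$, let $K_{IJ}$ be the number of blocks meeting both. A merger lowers both $M_I$ and $M_J$ exactly when it involves two such blocks. Cuts raise both counts at rate $S_{I\cap J}$, with $S_\varnothing=0$. The two counts therefore jump simultaneously at rate

$$\gamma_{IJ}=\binom{K_{IJ}}2+S_{I\cap J}.$$

Their simultaneous jumps are equal, so $\gamma$ is a positive semidefinite kernel. Whenever two intervals are considered, we write $d$ for their distance and $\ell=2+|I|+|J|$.

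LEMMA 3.1. *With $\bar m=m(|I|)+m(|J|)$,*

$$\mathbb E(\gamma_{IJ})\le C\bar m^2(1+d/\ell)^{-3/2}, \tag{5}$$

$$|\operatorname{Cov}(X_I^2,X_J^2)|\le C\ell^{29/10}(1+d/\ell)^{-11/10}. \tag{6}$$

What matters in (6) is that $29/10<3$ and $11/10>1$.

3.2. *Linearization of the Riccati equation.* Set $k=m-\frac12\ge\frac12$. Subtracting its expectation from (2) gives

$$\mathcal GM_I=\mathcal AX(I)-k(|I|)X_I-\tfrac12\big(X_I^2-V(|I|)\big). \tag{7}$$

We solve the linear part by a Feynman–Kac formula. Fix an interval $B\subset[0,1)$ of positive length, on which constants may now depend. Take an auxiliary Poisson process of *marks* on $\mathbb R\times(0,\infty)$ with intensity $dx\,dt$. The marks that have appeared by time $t$ divide $RB$ into a set $\mathcal I_t$ of pieces. For $I\in\mathcal I_t$ and $s\le t$, let $I_s\in\mathcal I_s$ be the piece containing $I$. Define two deterministic measures on intervals by

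$$\langle\nu_t,g\rangle=\mathbb E\sum_{I\in\mathcal I_t}g(I),\qquad 
\langle w_t,g\rangle=\mathbb E\sum_{I\in\mathcal I_t}g(I)\exp\Big(-\int_0^tk(|I_s|)\,ds\Big).$$

Then $w_0$ is the unit mass at $RB$, and $\partial_t\langle w_t,g\rangle=\langle w_t,\mathcal Ag-kg\rangle$. The mass of $w_t$ is at most $(1+Rt)e^{-t/2}$.

Fix a time $s_0$ and apply Dynkin's formula to $s\mapsto\langle w_{s_0-s},X(s)\rangle$. This process tends to $0$ in $L^2$ as $s\to-\infty$. By (7) the linear terms cancel, and

$$X_{RB}(s_0)=N-\tfrac12Q,\qquad Q=\int_0^\infty\langle w_t,X(s_0-t)^2-V\rangle\,dt. \tag{8}$$

Here $N$ is the terminal value of a square-integrable martingale that starts from $0$ at time $-\infty$. Its jump at time $s_0-t$ is $\langle w_t,\Delta M\rangle$. Its predictable bracket is

$$\int_0^\infty dt\iint w_t(dI)\,w_t(dJ)\,\gamma_{IJ}(\Pi_{s_0-t}).$$

From now on $R$ is large, and

$$L=\log R,\qquad r_t=1+\min(R,1/t),\qquad \lambda_t=\log(1+r_t).$$

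LEMMA 3.2. *The measure $w_t$ has a density $a_t\le e^{-t/2}$ with respect to $\nu_t$, with the following properties.*

(i) *For all $t$ and $I$, $\ a_t(I)\le Ce^{-t/4}(\lambda_t/L)^{2/3}$.*

(ii) *Let $t$ and $I$ depend on $R$. Assume that $\log(1/t)/L\to\alpha\in(0,1)$, that $t|I|$ is bounded, and that the distance from $I$ to the endpoints of $RB$ is at least a fixed positive multiple of $R$. Then $a_t(I)\to\alpha^2$.*

The measure $\nu_t$ is explicit. It is the image of $t^2e^{-tu}\,dx\,du$ under $(x,u)\mapsto[x,x+u)\cap RB$, with empty intersections discarded. As a consequence, for $c\ge0$ and $q>1$,

$$\iint\nu_t(dI)\nu_t(dJ)\,(1+\ell/r_t)^c(1+d/\ell)^{-q}\le C(1+Rt)(1+t). \tag{9}$$

Indeed, if $t\le1/R$, then $\nu_t$ has mass at most 2 and $\ell\le2r_t$. If $t>1/R$, replace $I,J$ by the untruncated intervals, of lengths $u,u'$. This preserves $d$ and increases $\ell$, which remains at most $2r_t(1+tu+tu')$. Integration over the position of $J$ gives a factor $C\ell$, and integration over that of $I$ a factor at most $R+u$. Integration over $u,u'$ then gives $Ct^2r_t(R+1/t)$, which is (9).

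3.3. *The limit theorem.* We can now state our main result.

THEOREM 3.3. *Let $B_1,\dots,B_n\subset[0,1)$ be fixed intervals of positive length. Let $s_1,\dots,s_n$ be times, depending on $R$, such that the limits*

$$\alpha_{ij}=\lim_{R\to\infty}\min\Big(1,\frac{\log^+(1/|s_i-s_j|)}{\log R}\Big)$$

*exist, where the minimum is 1 if $s_i=s_j$. Then the vector*

$$\sqrt{\frac{3\log R}R}\,\big(X_{RB_i}(s_i)\big)_{1\le i\le n}$$

*converges in distribution to a centered Gaussian vector with covariances $\alpha_{ij}^3\,|B_i\cap B_j|$. Its covariance matrix converges as well.*

COROLLARY 3.4. *As $R\to\infty$, we have $V(R)\sim R/(3\log R)$ and $m(R)=R/W(\kappa R)+O(1/\log R)$. Moreover,*

$$\sqrt{\frac{3\log R}R}\Big(M_R-\frac R{W(\kappa R)}\Big)\Longrightarrow\mathcal N(0,1).$$

PROOF OF THEOREM 3.3. Write $X_{RB_i}(s_i)=N^i-Q^i/2$ as in (8), with measures $w^i_t$. Each martingale is taken constant after time $s_i$.

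*Step 1: the quadratic term is negligible.* Minkowski's inequality, (6), Lemma 3.2(i) and (9) give

$$\|Q^i\|_2\le C\int_0^\infty e^{-t/4}(\lambda_t/L)^{2/3}\big(r_t^{29/10}(1+Rt)(1+t)\big)^{1/2}dt.$$

The range $t\le1/R$ contributes $O(R^{9/20})$. On $[1/R,1]$ the integrand is at most $CR^{1/2}L^{-2/3}\lambda_t^{2/3}t^{-19/20}$. The range $t\ge1$ contributes $O(R^{1/2}L^{-2/3})$. Hence

$$\|Q^i\|_2=O(R^{1/2}L^{-2/3})=o\big(\sqrt{R/L}\big).$$

*Step 2: a bound on the brackets.* Suppose that $\tau=s_j-s_i\ge0$. Then $\langle N^i,N^j\rangle=\int_0^\infty\Theta_{ij}(t)\,dt$, where

$$\Theta_{ij}(t)=\iint w^i_t(dI)\,w^j_{t+\tau}(dJ)\,\gamma_{IJ}(\Pi_{s_i-t})\ \ge 0.$$

By (1) and Theorem 2.3, $\bar m\le C(1+\ell/r_t)\,r_t/\lambda_t$. Combining this with (5), Lemma 3.2(i) and (9), we get $\mathbb E\,\Theta_{ii}(t)\le C\beta(t)$, where

$$\beta(t)=e^{-t/2}(\lambda_t/L)^{4/3}(r_t/\lambda_t)^2(1+Rt)(1+t).$$

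Since $\gamma$ is positive semidefinite, it follows that

$$\mathbb E\,\Theta_{ij}(t)\le C\sqrt{\beta(t)\beta(t+\tau)}. \tag{10}$$

The integral of $\beta$ outside $[1/R,1]$ is $O(RL^{-4/3})$. On $[1/R,1]$, set $t=R^{-\alpha}$, so that $|dt|=tL\,d\alpha$. Then

$$(L/R)\,\beta(t)\,tL\le C\alpha^{-2/3}. \tag{11}$$

In particular, $\int_0^\infty\beta\le CR/L$.

Fix a small $\eta>0$. By (11), the integral of $\beta$ over $[R^{-\eta},\infty)$ is at most $(C\eta^{1/3}+o(1))R/L$. The same bound holds for its integral over $\tau+(0,R^{-\alpha_{ij}+\eta}]$, because for large $R$ this set meets $[1/R,1]$ only at points $R^{-\alpha}$ with $|\alpha-\alpha_{ij}|\le2\eta$. By (10) and the Cauchy–Schwarz inequality, the times outside

$$\mathcal T_\eta=\{R^{-\alpha}:\eta<\alpha<\alpha_{ij}-\eta\}$$

contribute at most $(C\eta^{1/6}+o(1))R/L$ to $\mathbb E\langle N^i,N^j\rangle$.

*Step 3: the limit of the brackets.* Fix $\alpha\in(\eta,\alpha_{ij}-\eta)$, and set $t=R^{-\alpha}$ and $t'=t+\tau$. Then $t'/t\to1$. We claim that

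$$\frac{t\lambda_t^2}R\,\Theta_{ij}(t)\longrightarrow\alpha^4|B_i\cap B_j|\qquad\text{in }L^1. \tag{12}$$

Parametrize the intervals before truncation by

$$I=Ry+t^{-1}[0,u),\qquad J=Ry+t^{-1}[v,v+u').$$

The left-hand side of (12) becomes

$$(t'/t)^2\int e^{-u-u't'/t}\,a_t^i(I)\,a^j_{t'}(J)\,(t\lambda_t)^2\gamma_{IJ}\ dy\,du\,dv\,du',$$

where the integrand vanishes unless $I$ meets $RB_i$ and $J$ meets $RB_j$. By (1) and (5), the expectation of the integrand is at most

$$Ce^{-u-u'}(1+u+u')^4(1+|v|)^{-3/2}\,\mathbf 1_{-u\le y\le1},$$

which is integrable.

Now fix $(y,u,v,u')$, with $y$ not an endpoint of $B_i$ or $B_j$. If $y\notin B_i\cap B_j$, the integrand is eventually zero. Otherwise there is eventually no truncation, and both densities tend to $\alpha^2$ by Lemma 3.2(ii).

Let $z=|[0,u)\cap[v,v+u')|$. By Proposition 2.2 and Theorem 2.3, if an interval has length $h/t$ with $h>0$ fixed, then its block count multiplied by $t\lambda_t$ tends to $h$ in $L^2$. If $I$ and $J$ overlap, then $K_{IJ}=M_I+M_J-M_{I\cup J}$. If they are disjoint, with convex hull $H$, then $K_{IJ}\le M_I+M_{H\setminus I}-M_H$. In both cases $t\lambda_tK_{IJ}\to z$ in $L^2$.

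Next, (2) gives $(t\lambda_t)^2\,\mathbb E(S_{I\cap J})\to z^2/2$. Also $S_{I\cap J}-\mathbb E(S_{I\cap J})=\mathcal AX(I\cap J)$ has $L^2$ norm $O(t^{-3/2-\varepsilon})$, which is $o((t\lambda_t)^{-2})$. Hence $(t\lambda_t)^2\gamma_{IJ}\to z^2$ in $L^1$. Finally,

$$\int e^{-u-u'}z^2\,du\,dv\,du'=\int_{\mathbb R}\Big(\int_0^\infty e^{-u}(u-|h|)_+\,du\Big)^2dh=\int_{\mathbb R}e^{-2|h|}\,dh=1 .$$

Dominated convergence proves (12).

We integrate (12) over $\mathcal T_\eta$, using $\lambda_t\sim\alpha L$ and the domination provided by (10) and (11). Letting $\eta\to0$, we obtain

$$\frac LR\langle N^i,N^j\rangle\longrightarrow|B_i\cap B_j|\int_0^{\alpha_{ij}}\alpha^2\,d\alpha=\frac{\alpha_{ij}^3}3|B_i\cap B_j|\qquad\text{in }L^1. \tag{13}$$

*Step 4: conclusion.* Write $\Omega$ and $Z$ for $\Omega_{[0,R)}$ and $Z_{[0,R)}$. A transition involving a block $b$ changes $M_I$ by at most $\mathbf 1_{I\cap b\ne\varnothing}$. The expected number of pieces meeting $b$ is at most $(1+t)\Omega$. Thus every jump of $N^i$ is at most $(1+t)e^{-t/2}\Omega\le2\Omega$, with $\Omega$ evaluated just before the jump.

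Moreover, $\Theta_{ii}(t)\le(1+Rt)^2e^{-t}(Z^2+RZ)$. By the Cauchy–Schwarz inequality, the expected sum of the squares of the jumps larger than $2R^{1/3}$ is at most $CR^4\,\mathbb P(\Omega>R^{1/3})^{1/2}$. This tends to $0$ by Lemma 2.1.

We now use the martingale central limit theorem ([8], Chapter VIII, Section 3c). If square-integrable martingales started at $0$ satisfy Lindeberg's condition, and their terminal predictable brackets converge in probability to a constant $\sigma^2$, then their terminal values converge in law to $\mathcal N(0,\sigma^2)$. By (13) and the bound on the jumps, this applies to every linear combination of the $\sqrt{L/R}\,N^i$. Together with Step 1, it gives the convergence in distribution. The covariances converge by (13) and Step 1. $\square$

PROOF OF COROLLARY 3.4. Theorem 3.3 with $n=1$ and $B_1=[0,1)$ gives the variance, and the central limit theorem with centering $m(R)$. In the proof of Theorem 2.3 we now have $\delta(r)=O(1/\log r)$ and $\mu(r)\sim r/\log r$. The right-hand side of (4) is therefore $r+O(1)$. The derivative of $x\log(\kappa x)$ is equivalent to $\log r$ when $x\sim r/\log r$, so $\mu(r)=r/W(\kappa r)+O(1/\log r)$. The same holds for $m=\mu-\delta$. $\square$

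REMARK. By Lemma 4.1 below, the same central limit theorem holds for the process started from a single block and observed at any time $t\ge2\log R$.

## 4. Proofs.

4.1. *Proof of Lemma* 2.1. Let $Y=Z_I-1$ be the number of junctions between consecutive segments. Junctions are created at rate $|I|$, and each one disappears at rate 1. A merger removing $j$ junctions lowers $Y^p$ by at least $jY^{p-1}$. Thus, for integer $p\geq1$,

$$\mathcal GY^p\le|I|\big((Y+1)^p-Y^p\big)-Y^p\le C\ell^p-\tfrac12Y^p .$$

This Lyapunov bound gives $\mathbb E(Y^p)\le C\ell^p$. Since $\mathcal GY=|I|-Y$, we also have $\mathbb E(Y)=|I|$.

For integer $p\ge2$, set $T_p(I)=\sum_b\omega_I(b)^p$, and define $T_1(I)=|I|+Z_I$ likewise. Cuts contribute exactly $\mathcal AT_p(I)$ to $\mathcal GT_p(I)$. The weight is subadditive, so mergers contribute at most

$$\frac12\sum_{j=1}^{p-1}\binom pjT_jT_{p-j}\le C\,T_1^{p/(p-1)}\,T_p^{(p-2)/(p-1)},$$

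by Hölder's inequality. Let $y(r)=\mathbb E\,T_p([0,r))$, which is locally bounded because $T_p\le T_1^p$. For $r\ge1$, stationarity and the inequalities of Hölder and Young give

$$r\,y(r)\le2\int_0^ry+C(r^2)^{1/(p-1)}\big(r\,y(r)\big)^{(p-2)/(p-1)}\le2\int_0^ry+\frac13\,r\,y(r)+Cr^2.$$

Hence $r^{-3}\int_0^ry$ has derivative at most $Cr^{-2}$. It is therefore bounded, and $y(r)\le Cr^2$. We conclude that $\mathbb E(\Omega_I^p)\le C\ell^2$ for every $p$, which implies the claim. $\square$

4.2. *Proof of Proposition* 2.2. We first bound the effect of the initial state on the later block count. In this subsection all partitions are partitions of $I$, we set $\ell=2+|I|$, and we drop the index $I$.

LEMMA 4.1. *Two processes started from partitions $\pi,\pi'$ with $z,z'$ segments can be coupled so that they differ at time $t$ with probability at most $(z+z'+2|I|t)e^{-t}$. Consequently, for $\phi=M$ or $\phi=X^2$,*

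$$|P_t\phi(\pi)-P_t\phi(\pi')|\le C(z+z'+\ell)^3e^{-t/3}. \tag{14}$$

PROOF. Run the dynamics on $I\times\{1,2\}$, with cuts acting on the first coordinate. Start with the blocks of $\pi$ on the first copy of $I$ and those of $\pi'$ on the second. The traces on the two copies are partitioning processes.

The points $(x,1)$ and $(x,2)$ come together at rate 1 and are never separated afterwards. Let $D_t$ be the set of $x$ for which they are still apart at time $t$. If $D_t$ is empty, the two traces coincide.

Otherwise $x=\min D_t$ is either the left endpoint of an initial segment, or a point at which a block containing $(x,1)$ or $(x,2)$ has been cut. Indeed, in any other case $D_t$ would contain a left neighborhood of $x$. The expected number of points of the first kind in $D_t$ is at most $(z+z')e^{-t}$. For the second kind it is at most $\int_0^t2|I|e^{-s}e^{-(t-s)}ds$. This proves the first assertion.

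The Cauchy–Schwarz inequality then gives (14), since $Z(t)$ is at most $Z(0)$ plus a Poisson variable of mean $|I|t$. $\square$

LEMMA 4.2. *Let $\pi'$ be obtained from $\pi$ by merging two blocks $b_1,b_2$ at distance $d$, and let $\omega=\omega(b_1)+\omega(b_2)$. Then*

$$|P_tM(\pi)-P_tM(\pi')|\le\frac{2\omega^2(1+t)^3}{1+td}, \tag{15}$$

$$|P_tX^2(\pi)-P_tX^2(\pi')|\le C\omega^2(1+t)^2\Big(1+\sqrt{P_tX^2(\pi)}\Big). \tag{16}$$

PROOF. Regard $b_1$, $b_2$ and $A=I\setminus(b_1\cup b_2)$ as fixed sets of loci. Let $U$ be the number of blocks that meet both $b_1$ and $b_2$ but not $A$. By inclusion–exclusion, at all times,

$$M=M_{A\cup b_1}+M_{A\cup b_2}-M_A-U.$$

The partitions $\pi$ and $\pi'$ have the same restrictions to $A\cup b_1$, to $A\cup b_2$ and to $A$. By the restriction property, each of the first three terms has the same expectation under both initial states. It therefore suffices to bound $\mathbb E\,U(t)$ under either of them.

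We have $U\le\sum K_{\sigma\sigma'}$, where $\sigma$ and $\sigma'$ range over the segments of $b_1$ and $b_2$. The count $K_{\sigma\sigma'}$ is initially at most 1. It increases only through mergers, by one, at rate at most $M_\sigma M_{\sigma'}$. It decreases at rate at least $dK_{\sigma\sigma'}$, through cuts between $\sigma$ and $\sigma'$.

The variables $M_\sigma(t)-1$ and $M_{\sigma'}(t)-1$ are bounded by independent Poisson variables of means $|\sigma|t$ and $|\sigma'|t$. Hence

$$\mathbb E\,K_{\sigma\sigma'}(t)\le e^{-td}+(1+|\sigma|t)(1+|\sigma'|t)\int_0^te^{-sd}ds\le(1+|\sigma|t)(1+|\sigma'|t)\,\frac{1+2t}{1+td}.$$

Summing over $\sigma$ and $\sigma'$ gives (15).

For (16), the variable $Y=M_A(t)-m(|I|)$ has the same law under both initial states. Under either of them, $0\le X(t)-Y\le M_{b_1\cup b_2}(t)$, and the last variable has $L^2$ norm at most $u=C\omega(1+t)$. So both $P_tX^2(\pi)$ and $P_tX^2(\pi')$ lie within $2u\|Y\|_2+u^2$ of $\mathbb E(Y^2)$. Since $\|Y\|_2\le u+\sqrt{P_tX^2(\pi)}$ and $\omega\ge1$, (16) follows. $\square$

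We now prove the proposition. By (14), the martingale $(P_{-s}M(\Pi_s),s\le0)$ runs from $m(|I|)$ at time $-\infty$ to $M(0)$. Let $\Delta_t(\pi)$ be the supremum of the absolute changes of $P_tM$ over all transitions from $\pi$. Let $\Gamma_t(\pi)$ be the integral of the squared changes against the transition rates. Kunita's inequality for compensated Poisson integrals ([1], Theorem 4.4.23) and stationarity give, for $p\ge2$,

$$\mathbb E|X|^p\le C\Big(\int_0^\infty\|\Gamma_t\|_{p/2}\,dt\Big)^{p/2}+C\int_0^\infty\mathbb E(\Delta_t^{p-2}\Gamma_t)\,dt. \tag{17}$$

A cut is the reverse of a merger, so (15) applies to every transition, with $\omega\le2\Omega$. Therefore

$$\Delta_t\le C\Omega^2(1+t)^3,\qquad \Gamma_t\le C\Omega^4(1+t)^6\,\Xi_t.$$

Here $\Xi_t$ is the integral of $(1+td)^{-2}$ against the transition rates, and $d$ is the distance between the two merging blocks or between the two fragments.

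Set $h_t=\min(\ell,1+1/t)$, and divide $I$ into consecutive cells $I_i$ of length 1, the last one possibly shorter. Mergers contribute to $\Xi_t$ at most

$$\sum_{i,j}M_{I_i}M_{I_j}\big(1+t(|i-j|-1)_+\big)^{-2}.$$

Cuts at points of the block being cut contribute $|I|$. Cuts in a gap of length $d$ between consecutive segments of a block contribute $d/(1+td)^2\le h_t$, and there are fewer than $Z$ such gaps. By Lemma 2.1, $\|\Xi_t\|_q\le C\ell h_t$ for every $q$.

For $t\le t_0=12\log\ell$, we deduce that $\|\Delta_t\|_q\le C\ell^\varepsilon$ and $\|\Gamma_t\|_q\le C\ell^{1+\varepsilon}h_t$, for all $q$ and $\varepsilon$. Note that $\int_0^{t_0}h_t\,dt\le C\log\ell$. For $t>t_0$, (14) gives $\|\Delta_t\|_q\le C\ell^3e^{-t/3}$ and $\|\Gamma_t\|_q\le C\ell^8e^{-2t/3}$. Substituting these bounds into (17) proves the proposition. $\square$

4.3. *Proofs of Lemmas* 3.1 *and* 3.2.

PROOF OF LEMMA 3.1. By Proposition 2.2 and Theorem 2.3, $\|M_I\|_4\le Cm(|I|)$. Also $1\le\bar m\le\ell$. If $d\le\ell$, then (5) follows from $K_{IJ}\le M_I$ and (2). Whatever the value of $d$, Proposition 2.2 gives

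$$|\operatorname{Cov}(X_I^2,X_J^2)|\le C\ell^{2+\varepsilon}. \tag{18}$$

We may thus assume that $d>\ell$.

As in Lemma 4.2, $K=K_{IJ}$ increases by one at rate at most $M_IM_J$, and decreases by one at rate at least $dK$. Set

$$a=\|M_IM_J\|_2/d\le C\bar m\ell/d,\qquad y=\mathbb E(K(K-1)).$$

Stationarity of $K$ and of $\binom K2$ gives

$$\mathbb E(K)\le a,\qquad y\le\mathbb E(M_IM_JK)/d\le a\sqrt{y+a}.$$

Hence $y\le2(a^2+a^{3/2})\le C\bar m^2(\ell/d)^{3/2}$, which proves (5).

To prove (6), consider the martingales $P_{-s}X_I^2(\Pi_s)$ and $P_{-s}X_J^2(\Pi_s)$, for $s\le0$. The covariance is the expectation of their bracket. They depend only on the restrictions to $I$ and to $J$, respectively. No cut changes both restrictions, and only $\binom K2$ mergers do. Therefore

$$|\operatorname{Cov}(X_I^2,X_J^2)|\le\int_0^\infty\mathbb E\big(K(K-1)\,\Delta_t^I\Delta_t^J\big)\,dt,$$

where $\Delta^I_t$ is the largest absolute change of $P_tX_I^2$ under a merger.

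For $p\ge2$, Jensen's inequality and stationarity give $\|\sqrt{P_tX_I^2}\|_p\le\|X_I\|_p$. By (14), (16), Lemma 2.1 and Proposition 2.2,

$$\|\Delta_t^I\|_p\le C\min\big(\ell^{1/2+\varepsilon}(1+t)^2,\ \ell^3e^{-t/3}\big).$$

Thus $\int_0^\infty\|\Delta^I_t\Delta^J_t\|_p\,dt\le C\ell^{1+\varepsilon}$ for all $p$ and $\varepsilon$. Interpolation between $L^1$ and $L^2$ gives

$$\|K(K-1)\|_{24/23}\le y^{11/12}\,\|M_I^2\|_2^{1/12}\le C\ell^2(\ell/d)^{11/8}.$$

By Hölder's inequality, the covariance is at most $C\ell^{3+\varepsilon}(\ell/d)^{11/8}$ in absolute value. The geometric mean of this bound and (18), with weights $4/5$ and $1/5$, is $C\ell^{14/5+\varepsilon}(\ell/d)^{11/10}$. This proves (6). $\square$

PROOF OF LEMMA 3.2. We use the Palm description of the Poisson process. Given that $I\in\mathcal I_t$, the marks outside $I$ are still Poisson, and $I$ contains no mark up to time $t$. Each endpoint of $I$ interior to $RB$ carries a mark, which appears at an independent uniform time in $[0,t]$. We take $a_t(I)$ to be the expectation of $\exp(-\int_0^tk(|I_s|)\,ds)$ under this law. Clearly $a_t\le e^{-t/2}$.

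Let $A_s$ and $A'_s$ be the distances from $I$ to the nearest marks present at time $s$ on its right and on its left, not counting the endpoint marks. These two processes are independent, and $sA_s$ is a standard exponential variable.

(i) The case $t\le1/R$ is trivial. Set $\rho=R|B|/2$. By symmetry, we may assume that the distance from the left endpoint of $I$ to the right endpoint of $RB$ is at least $\rho$. Then $|I_s|\ge\tilde A_s:=\min(A_s,\rho)$ for $s<\xi t$, where $\xi$ is uniform on $[0,1]$ and independent of $A$. Hence

$$a_t(I)\le e^{-t/4}\,\mathbb E(E_{\xi t}),\qquad E_s=\exp\Big(-\int_0^s\big(k(\tilde A_u)-\tfrac14\big)du\Big)\le1 .$$

The process $\tilde A$ starts at $\rho$, and jumps from $a$ at rate $a$ to a uniform point of $(0,a)$. For $a_0\ge2$, let $H(a)=(\log\max(a,a_0))^{-3/4}$. The generator of $\tilde A$ applied to $H$ vanishes for $a\le a_0$. For $a>a_0$ it is at most

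$$\int_0^a\big((\log\max(x,2))^{-3/4}-(\log a)^{-3/4}\big)dx\ \sim\ \frac34\,\frac a{\log a}\,(\log a)^{-3/4}\qquad(a\to\infty).$$

Since $k(a)\sim a/\log a$, we can fix $a_0$ so large that $E_sH(\tilde A_s)$ is a supermartingale. By Hölder's inequality,

$$\mathbb E(E_s)\le\mathbb E(E_s^{8/9})\le H(\rho)^{8/9}\,\mathbb E\big(H(\tilde A_s)^{-8}\big)^{1/9}\le CL^{-2/3}\big(\log(2+1/s)\big)^{2/3}.$$

Taking $s=\xi t$ and averaging over $\xi$ proves (i).

(ii) It suffices to show that $\int_0^tk(|I_s|)\,ds\to2\log(1/\alpha)$ in probability. We always have $|I_s|\le|I|+A_s+A_s'$. By (1) and Theorem 2.3, $\mathbb E\,k(|I_s|)$ is at most $C/(sL)$ for $1/R\le s\le t$, and at most $CR/L$ for $s\le1/R$. The ranges $[0,L/R]$ and $[t/L,t]$ therefore contribute $O(\log L/L)$ in expectation.

With probability tending to 1, the endpoint marks appear after time $t/L$, and $A_{L/R}$ and $A'_{L/R}$ are smaller than the distance from $I$ to the endpoints of $RB$. On this event, $|I_s|=|I|+A_s+A'_s$ for all $s\in[L/R,t/L]$. Uniformly in this range, we have $s\to0$ and $s|I|\to0$. Theorem 2.3, with the domination supplied by (1), then gives

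$$\mathbb E\big|s\lambda_s\,k(|I|+A_s+A'_s)-s(A_s+A_s')\big|\longrightarrow0\qquad\text{uniformly in }s.$$

Since $\int_{L/R}^{t/L}ds/(s\lambda_s)\to\log(1/\alpha)$, we may replace the integrand by $(A_s+A'_s)/\lambda_s$. The resulting integral has expectation tending to $2\log(1/\alpha)$.

For $s<s'$, we have $\mathbb P(A_s>x,A_{s'}>y)=e^{-s\max(x,y)-(s'-s)y}$, whence $\operatorname{Cov}(A_s,A_{s'})=1/s'^2$. The variance of the integral is therefore at most

$$\frac C{L^2}\int_{L/R}^{t/L}\frac{ds'}{s'}=O(1/L).$$

This proves (ii). $\square$
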